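\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{organisation}{Organisation and notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\tud}{\,\textup{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Zeta functions of $3$-dimensional Lie algebras by double
counting]{Zeta functions of $3$-dimensional\\ $p$-adic Lie algebras by
double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Klopsch and Voll expressed the subalgebra zeta function of any
  $3$-dimensional $\Zp$-Lie algebra through Igusa's local zeta function
  of a ternary quadratic form. We give a short, self-contained proof of
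  their formula. It counts in two ways the pairs consisting of a lattice
  that is not a subalgebra and a linear form that detects this failure.
\end{abstract}

\maketitle

%-----------------------------------------------------------------------
\section{Introduction}

Let $p$ be a prime and let $L$ be a Lie algebra over the $p$-adic
integers $\Zp$, free of finite rank as a module. By a \emph{lattice} in
$L$ we mean a submodule of finite index. The lattices that are closed
under the bracket are enumerated by the \emph{subalgebra zeta function}
\[
  \zeta_L(s)=\sum_{H\text{ subalgebra}}|L:H|^{-s}.
\]
The corresponding sum over all lattices is the zeta function of the
abelian algebra of the same rank; in rank $3$ it is denoted by
$\zeta_{\Zp^3}(s)$.

Grunewald, Segal and Smith~\cite{GSS} introduced these series as a tool
in subgroup growth and computed the one for the Heisenberg algebra. Other
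$3$-dimensional algebras were then treated one at a time:
$\mathfrak{sl}_2(\Zp)$ in~\cite{duS,duST}, and its non-split form
in~\cite{Klopsch}. Klopsch and Voll~\cite{KV} found a single formula for
all of them. It involves $\zeta_p(s)=(1-p^{-s})^{-1}$ and Igusa's local
zeta function
\[
  Z_f(s)=\int_{\Zp^3}|f(\bfx)|_p^s\tud\mu
\]
of a ternary quadratic form $f$, where $\mu$ is the Haar measure of total
mass~$1$.

The form is defined as follows. A basis $(e_1,e_2,e_3)$ of $L$ identifies
the dual module $L^*=\Hom(L,\Zp)$ with $\Zp^3$, a linear form $\bfx$
having coordinates $x_j=\bfx(e_j)$. Put
\begin{equation}\label{form}
  f(\bfx)=\bfx(e_1)\,\bfx([e_2,e_3])+\bfx(e_2)\,\bfx([e_3,e_1])
          +\bfx(e_3)\,\bfx([e_1,e_2]).
\end{equation}
As in~\cite{KV}, forms $f$ and $f'$ are called \emph{equivalent} if
$f'(\bfx P)=\det(P)f(\bfx)$ for some $P\in\GL_3(\Zp)$.

\begin{theorem}[{Klopsch--Voll \cite[Theorem~1.1]{KV}}]\label{theorem}
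  Let $L$ be a $3$-dimensional $\Zp$-Lie algebra. The ternary quadratic
  form $f$ in~\eqref{form} is uniquely determined by $L$ up to
  equivalence, and for every integer $i\geq0$
  \[
    \zeta_{p^iL}(s)=\zeta_{\Zp^3}(s)
    -\frac{p^{(2-s)(i+1)}}{1-p^{-1}}\,
     Z_f(s-2)\,\zeta_p(2s-2)\,\zeta_p(s-2).
  \]
\end{theorem}

The proof in~\cite{KV} follows the method of~\cite{Voll}. It finds the
largest subalgebra in each homothety class of lattices, divides the
classes into four families, and parametrises each family by the cosets of
stabilisers in $\GL_3(\Zp)$. The resulting counts of projective points
are converted into $Z_f$ by means of Poincar\'e series, and the term
$\zeta_{\Zp^3}(s)$ emerges when the four contributions are added. The
only other derivation known to us is due to Lee and Lee~\cite{LL}, who
prove a multivariate refinement in the same framework.

The aim of this note is to obtain the subtracted term directly, as the
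generating function of the lattices that are \emph{not} subalgebras. Each
such lattice is detected by a box of linear forms, whose measure can be
read off. Conversely, the lattices detected by a given linear form
correspond to lattices in its kernel, which has rank~$2$. Comparing the
two counts gives the theorem. Homothety classes, stabilisers, the four
families and Poincar\'e series are not needed, and no formula for the
number of lattices in rank~$3$ is used.

\medskip
\noindent We add three remarks on sources and scope.

\smallskip
\noindent 1. The form $f$ is that of~\cite{KV}; up to sign it is the
expression $\bfx\wedge d\bfx$ familiar from contact forms. Its
transformation rule is known, see \cite{TU}, \cite[Section~3]{KV},
\cite[Section~2.2]{NS} and \cite[Section~4]{LL}. The
criterion~\eqref{criterion} below also occurs in~\cite{KV}, in other
coordinates. We reprove both facts in a few lines. Counting lattices by
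integrating over auxiliary data goes back, in this subject,
to~\cite{GSS}, where the data are bases. Non-subalgebras are counted, for
a different purpose, in~\cite{Reunbrouck}. The contribution of this note
is the double count~\eqref{double count}.

\smallskip
\noindent 2. Uniqueness in Theorem~\ref{theorem} has the meaning given to
it in~\cite{KV}: the equivalence class of $f$ does not depend on the
basis. The zeta function alone does not determine this class. For odd $p$
and a non-square unit $\rho$, the forms $x_1^2-px_2^2$ and
$x_1^2-p\rho x_2^2$ have the same absolute value everywhere. They are
inequivalent, because their binary parts have different discriminants
modulo squares.

\smallskip
\noindent 3. Like the original proof, ours covers $p=2$ and uses only
that the bracket is bilinear and alternating.

\begin{organisation}
  Section~\ref{prelim} records two properties of~$f$, and
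  Section~\ref{proof} proves Theorem~\ref{theorem}.
  Section~\ref{examples}, which the proof does not depend on, treats an
  example and recovers the refinement of Lee and Lee.

  We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$, and
  put $t=p^{-s}$. The theorem is an identity of power series in $t$, so
  we may take $s$ real and greater than~$2$. All sums and integrals that
  we interchange then have non-negative terms.
\end{organisation}

%-----------------------------------------------------------------------
\section{Preliminaries on the quadratic form}\label{prelim}

For fixed $\bfx\in L^*$, the right-hand side of~\eqref{form} is trilinear
and alternating in $(e_1,e_2,e_3)$. Passing to another basis
$e_j'=\sum_l P_{lj}e_l$ therefore multiplies it by the unit $\det(P)$,
while the coordinate vector of $\bfx$ is multiplied on the right by~$P$.
This proves the first assertion of Theorem~\ref{theorem}.

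It also shows that the function $\bfx\mapsto v_p(f(\bfx))$ on $L^*$ is
independent of the basis. The same is true of the measure $\mu$ and of
the set
\[
  W=L^*\setminus pL^*
\]
of surjective linear forms. We may thus compute with these three objects
in whichever basis is convenient.

Since $f(p\bfx)=p^2f(\bfx)$, the subset $pL^*$ contributes
$p^{-3}p^{-2(s-2)}Z_f(s-2)$ to the integral $Z_f(s-2)$. This gives the
standard relation
\begin{equation}\label{homogeneity}
  \int_W|f(\bfx)|_p^{s-2}\tud\mu=(1-pt^2)\,Z_f(s-2).
\end{equation}

%-----------------------------------------------------------------------
\section{Proof of the main result}\label{proof}

Say that a lattice $H$ in $L$ has \emph{shape} $(a,k)$ if the group $L/H$
has exponent $p^a$ and order $p^{a+k}$. For such a lattice put
\[
  W_H=\{\bfx\in W\mid \bfx(H)\subseteq p^a\Zp\}.
\]
We first fix $H$ and vary $\bfx$, and then do the opposite.

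\begin{lemma}\label{fix H}
  Let $H$ be a lattice of shape $(a,k)$. If $a\leq k$, then $H$ is a
  subalgebra. If $a>k$, then $\mu(W_H)=(1-p^{-1})p^{k-2a}$ and, for every
  $\bfx\in W_H$,
  \[
    H\text{ is not a subalgebra}\iff v_p(f(\bfx))<a-k.
  \]
\end{lemma}

\begin{proof}
  By the elementary divisor theorem we may choose the basis so that
  $H=\langle p^ae_1,p^be_2,p^ce_3\rangle$ with $a\geq b\geq c\geq 0$ and
  $b+c=k$. Brackets with $p^ae_1$ lie in $p^aL\subseteq H$, so $H$ is a
  subalgebra if and only if it contains $p^k[e_2,e_3]$. The second and
  third coordinates of this vector are divisible by $p^k$, hence by $p^b$
  and $p^c$. Its first coordinate is $p^kf(1,0,0)$, by~\eqref{form}. Thus
  \begin{equation}\label{criterion}
    H\text{ is not a subalgebra}\iff v_p(f(1,0,0))<a-k,
  \end{equation}
  which settles the case $a\leq k$. If $a>k$, then $a-b$ and $a-c$ are at
  least $a-k\geq1$, so
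  \[
    W_H=\Zp^\times\times p^{a-b}\Zp\times p^{a-c}\Zp.
  \]
  This box has the stated measure. On it we have
  $f(\bfx)\equiv x_1^2f(1,0,0)$ modulo $p^{a-k}$, with $x_1$ a unit, so
  $(1,0,0)$ may be replaced by $\bfx$ in~\eqref{criterion}.
\end{proof}

\begin{lemma}\label{fix x}
  Let $a>k\geq0$. Every $\bfx\in W$ lies in $W_H$ for exactly
  $1+p+\dots+p^k$ lattices $H$ of shape $(a,k)$.
\end{lemma}

\begin{proof}
  Choose the basis so that $\bfx=(1,0,0)$. The lattices in question are
  those of index $p^{a+k}$ with
  $p^aL\subseteq H\subseteq\langle p^ae_1,e_2,e_3\rangle$. They are the
  lattices
  \begin{equation}\label{splitting}
    H=\langle p^ae_1\rangle\oplus M,
  \end{equation}
  where $M$ has index $p^k$ in $\langle e_2,e_3\rangle$; the requirement
  $p^ae_2,p^ae_3\in M$ is automatic because $a>k$. Each such $M$ has a
  unique basis $(p^{k-j}e_2+ue_3,\;p^je_3)$ with integers $0\leq j\leq k$
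  and $0\leq u<p^j$.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{theorem}]
  Let $n_{a,k}$ be the number of lattices of shape $(a,k)$ that are not
  subalgebras. By Lemma~\ref{fix H} it vanishes unless $a=k+m$ with
  $m\geq1$. In that case consider the sets $W_H$ of these $n_{a,k}$
  lattices. By the two lemmas, they cover a point $\bfx\in W$ exactly
  $1+p+\dots+p^k$ times if $v_p(f(\bfx))<m$, and not at all otherwise.
  Adding their measures gives
  \begin{equation}\label{double count}
    n_{a,k}\,(1-p^{-1})\,p^{k-2a}
    =(1+p+\dots+p^k)\;\mu\{\bfx\in W\mid v_p(f(\bfx))<m\}.
  \end{equation}
  Multiply by $p^{2a-k}t^{a+k}=(pt^2)^k(p^2t)^m$ and sum over $k\geq0$
  and $m\geq1$. As $\sum n_{a,k}t^{a+k}=\zeta_{\Zp^3}(s)-\zeta_L(s)$, we
  obtain
  \begin{align*}
    (1-p^{-1})&\bigl(\zeta_{\Zp^3}(s)-\zeta_L(s)\bigr)\\
    &=\Bigl(\sum_{k\geq0}(1+p+\dots+p^k)(pt^2)^k\Bigr)
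      \int_W\;\sum_{m>v_p(f(\bfx))}(p^2t)^m\tud\mu\\
    &=\frac{1}{(1-pt^2)(1-p^2t^2)}\cdot\frac{p^2t}{1-p^2t}
      \int_W|f(\bfx)|_p^{s-2}\tud\mu\\
    &=p^{2-s}\,\zeta_p(2s-2)\,\zeta_p(s-2)\,Z_f(s-2),
  \end{align*}
  the last step being~\eqref{homogeneity}. This is the formula for $i=0$.
  Finally, the algebra $p^iL$ with the basis $(p^ie_1,p^ie_2,p^ie_3)$ has
  the form $p^if$, and $Z_{p^if}(s-2)=p^{(2-s)i}Z_f(s-2)$. Applying the
  case $i=0$ to $p^iL$ completes the proof.
\end{proof}

%-----------------------------------------------------------------------
\section{Explicit computations}\label{examples}

\subsection{The Heisenberg Lie algebra}
Let $[e_1,e_2]=e_3$, with $e_3$ central. Then $f(\bfx)=x_3^2$ and
$Z_f(s-2)=(1-p^{-1})/(1-p^3t^2)$. Together with the classical identity
$\zeta_{\Zp^3}(s)=\zeta_p(s)\zeta_p(s-1)\zeta_p(s-2)$,
Theorem~\ref{theorem} yields
\begin{align*}
  \zeta_L(s)&=\frac{1}{(1-t)(1-pt)(1-p^2t)}
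              -\frac{p^2t}{(1-p^2t)(1-p^2t^2)(1-p^3t^2)}\\
            &=\frac{1-p^3t^3}{(1-t)(1-pt)(1-p^2t^2)(1-p^3t^2)},
\end{align*}
in agreement with \cite[Proposition~8.1]{GSS}.

\subsection{Counting by cotype}
Suppose that $L/H\cong\Z/p^a\oplus\Z/p^b\oplus\Z/p^c$ with
$a\geq b\geq c$, and give $H$ the weight $t_1^at_2^bt_3^c$, where
$t_j=p^{-s_j}$. In~\eqref{splitting} the exponents $b$ and $c$ are those
of $\langle e_2,e_3\rangle/M$. The number $g_{b,c}$ of lattices $M$ with
given exponents is $1$ if $b=c$, and $(p+1)p^{b-c-1}$ if $b>c$. The double
count~\eqref{double count} therefore holds for each triple $(a,b,c)$ with
$a>k=b+c$, once $1+p+\dots+p^k$ is replaced by $g_{b,c}$. Now
\[
  p^{2a-k}t_1^at_2^bt_3^c=(pt_1t_2)^b(pt_1t_3)^c(p^2t_1)^m
\]
and
\[
  \sum_{b\geq c\geq0}g_{b,c}\,(pt_1t_2)^b(pt_1t_3)^c
  =\frac{1+pt_1t_2}{(1-p^2t_1t_2)(1-p^2t_1^2t_2t_3)}.
\]
Summing over $m$ as before, we find that the non-subalgebras of $p^iL$
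have total weight
\[
  \frac{(p^2t_1)^{i+1}\,(1+pt_1t_2)(1-pt_1^2)\,Z_f(s_1-2)}
       {(1-p^{-1})(1-p^2t_1)(1-p^2t_1t_2)(1-p^2t_1^2t_2t_3)}.
\]
This is the formula of Lee and Lee \cite[Theorem~1.8]{LL}.

%-----------------------------------------------------------------------
\end{document}
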